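\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hn}{\mathbf{H}^n}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{The Double Bubble Theorem for Immiscible Fluids in $\mathbf{H}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any three surface tensions obeying the strict triangle inequalities, the standard weighted double bubble is the unique least-energy way to enclose and separate two given volumes in hyperbolic space of any dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Double bubbles of immiscible fluids}

Let two fluids fill disjoint regions $R_1,R_2\subset\Hn$ of finite volume and perimeter, and let a third fill the outside $R_0$. Each interface $\Sigma_{ij}=\partial^*R_i\cap\partial^*R_j$ carries a tension $w_{ij}>0$, and the energy is
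\[
E=w_{01}|\Sigma_{01}|+w_{02}|\Sigma_{02}|+w_{12}|\Sigma_{12}| .
\]
We assume throughout that each tension is less than the sum of the other two. The equations
\[
w_{jl}^2=w_{ij}^2+w_{il}^2+2w_{ij}w_{il}\cos\theta_i
\]
then define angles $\theta_0,\theta_1,\theta_2\in(0,\pi)$ with sum $2\pi$. A \emph{standard} double bubble is bounded by three compact, totally umbilic caps that meet along a round $(n-2)$-sphere, where $R_i$ has angle $\theta_i$.

\begin{theorem}\label{t:main}
Let $n\ge2$ and $v_1,v_2>0$. Up to isometry, there is exactly one standard double bubble in $\Hn$ with volumes $v_1,v_2$. It minimizes $E$ among all pairs of regions with these volumes, and up to isometries and null sets it is the only minimizer.
\end{theorem}

For equal tensions in Euclidean space, the theorem is due to Hutchings, Morgan, Ritor\'e and Ros \cite{HMRR} in dimension three and to Reichardt \cite{Rei} in general. In 2014, Lawlor \cite{Law} proved it for arbitrary tensions in $\R^n$, using the Gauss map.

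Hyperbolic space has been harder. In 2002, Cotton and Freeman \cite{CF} treated equal tensions in $\mathbf{H}^2$, and equal tensions with equal volumes in $\mathbf{H}^3$. In 2026, Wang \cite{W1} settled equal tensions for all volumes and all $n\geq3$. We know of no earlier result for unequal tensions in $\Hn$, $n\ge3$.

With unequal tensions, a junction angle can be arbitrarily small, so a case analysis built on $120$ degree angles, like that of \cite{Rei}, is not available. Our instability argument uses only that each angle is less than $\pi$, and it needs no component bounds. It applies to any number of fluids (Theorem~\ref{t:stable}), and it also gives a short replacement for the Euclidean case analysis (Remark~\ref{r:euclid}).

The main open problem in this area is the conjecture for $k\ge3$ soap bubbles in $\Hn$. Its Euclidean and spherical versions are now theorems for all $k\le n+1$ \cite{MN,W1,W3,LWXZ}, and three bubbles in $\mathbf{H}^2$ are treated in \cite{W2}. We fall short of that conjecture. Section~\ref{s:more} records a weaker inequality, valid for all $k\le n+1$, whose equality cases are the standard bubbles.

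\subsection{The instability argument}

It suffices to study minimizers that are rotationally symmetric about a geodesic $L$. Each generating curve carries a constant force, and forces balance at junctions \cite{HMRR}. They are therefore the jumps of a potential $\varphi$ that is constant on each face of the generating diagram. This potential, and the conformal variation in the proof of Theorem~\ref{t:stable}, come from Wang \cite{W1}.

The new ingredient is a formula for the second variation. We draw the diagram in a plane in which umbilic hypersurfaces become straight lines. We may then \emph{redraw} it, changing the lengths of its pieces but not their directions. Each redrawing gives a volume-preserving variation whose second variation is a positive multiple of
\[
\sum_{\text{faces }A}\varphi_A\cdot(\text{signed area of the redrawn face }A).
\]
Redrawings in which at most two faces survive, both as triangles, show by induction that every toroidal band has negative potential. The diagram is a redrawing of itself, so there can be no bands.

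\section{Delaunay hypersurfaces}\label{s:delaunay}

We use the hyperboloid model
\[
\Hn=\{(x,y)\in\R^{1,1}\times\R^{n-1}:x_0^2-x_1^2-|y|^2=1,\ x_0>0\},
\]
with axis $L=\{y=0\}$ and $h=|y|$. A set invariant under $O(n-1)$ is generated by a subset of the half-plane $\{(x,h):h\ge0\}$. The map $(x,h)\mapsto x$ takes the open half-plane diffeomorphically onto an open subset of $\R^2$. \emph{The words left, right, turning and area will always refer to this $x$-plane.}

Let $p(s)=(x(s),h(s))$ be a generating curve, parameterized by hyperbolic arc length. Let $\nu=(\nu_x,\nu_h)$ be its right-hand unit normal, and define its curvature $\kappa$ by $\nu'=\kappa p'$, so that $p''=p-\kappa\nu$. In the orthonormal frame $(p,p',\nu)$, the unit vector of the $h$-axis is $-hp+h'p'+\nu_h\nu$. Taking determinants gives
\begin{equation}\label{e:dets}
\det(x,x')=\nu_h,\qquad \det(\nu_x,x')=h,\qquad \det(x',x'')=\kappa h-\nu_h .
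\end{equation}

Suppose that the curve generates a stationary interface of tension $w$, and that the pressure on its left exceeds that on its right by $(n-1)k$. This means
\begin{equation}\label{e:cmc}
w\bigl(\kappa+(n-2)\nu_h/h\bigr)=(n-1)k .
\end{equation}
The \emph{force} of the curve is
\[
F=h^{n-2}(w\nu_h-kh).
\]

\begin{lemma}\label{t:force}
The force is constant, and
\begin{equation}\label{e:turn}
w\,h^{n-2}\det(x',x'')=-(n-1)F .
\end{equation}
Thus the curve turns strictly right if $F>0$ and strictly left if $F<0$. If $F=0$, it is straight and generates a totally umbilic hypersurface. A curve meeting $L$ orthogonally has $F=0$. The forces of three curves leaving a stationary junction sum to zero.
\end{lemma}

\begin{proof}
Since $\nu_h'=\kappa h'$, equation \eqref{e:cmc} gives $F'=0$. Combining \eqref{e:cmc} with \eqref{e:dets} gives \eqref{e:turn}. If $F=0$, then $\kappa=\nu_h/h=k/w$. At an orthogonal intersection with $L$, both $h$ and $\nu_h$ vanish. At a junction, the vectors $w\nu$ sum to zero, and so do the pressure differences.
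\end{proof}

\begin{lemma}\label{t:standard}
The outer caps of a standard double bubble lie on geodesic spheres enclosing $R_1$ and $R_2$, respectively, so both pressures are positive. Two standard double bubbles with the same volumes are congruent.
\end{lemma}

\begin{proof}
Regard $\Hn$ as a round ball in the conformal sphere, and send a junction point $o$ to infinity. Then $\Hn$ becomes the complement of a closed ball $D$. The sets $R_1$, $R_2$ and $R_0\cup D$ become convex wedges $W_1,W_2,W_0$ with a common edge, and $D$ lies in the interior of $W_0$. The hyperplane separating $W_i$ from $W_0$ misses $D$, so it is a geodesic sphere of $\Hn$ enclosing $R_i$.

Move a second standard bubble so that it has the same labeled tangent cone at $o$. Its wedges are then $W_i+\tau$, for a vector $\tau$ orthogonal to the edge. If $\tau\ne0$, then $\tau$ points into some closed wedge, and that wedge strictly shrinks. This changes $v_1$, $v_2$ or $v_1+v_2$.
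\end{proof}

\section{Structure of minimal double bubbles}\label{s:structure}

Until Section~\ref{s:proof}, a \emph{minimizer} is a pair of regions that minimizes $E$ subject to the inequalities $|R_i|\ge v_i$. This relaxation makes it easy to exclude empty chambers. The results of this section adapt standard arguments \cite{Alm,Hut,Leo,Mag,Mor}.

\begin{lemma}\label{t:exist}
Minimizers exist, and every minimizer is bounded. Each minimizer has constants $\epsilon,r_0>0$ such that
\begin{equation}\label{e:infil}
r<r_0,\quad |R_i\cap B_r(p)|<\epsilon r^n\quad\Longrightarrow\quad |R_i\cap B_{r/2}(p)|=0 .
\end{equation}
The interfaces $\Sigma_{ij}$ are smooth and have constant mean curvature.
\end{lemma}

\begin{proof}
Almgren's volume-fixing lemma \cite[Ch.~29]{Mag} restores small volume changes at a proportional cost. It uses only local diffeomorphisms, so it holds for our metric and tensions. Hence no change inside a small ball lowers the energy of a minimizer by more than a constant $\Lambda$ times the volume changed.

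Let $\{i,j,l\}=\{0,1,2\}$. By the strict triangle inequality, there is $t\in(0,1)$ with
\begin{equation}\label{e:fill}
(1-t)w_{jl}<w_{ij},\qquad t\,w_{jl}<w_{il}.
\end{equation}
Put $\mu(r)=|R_i\cap B_r(p)|$. Refill $R_i\cap B_r(p)$ with fluid $j$ or with fluid $l$, and average the two energies with weights $t$ and $1-t$. For almost every small $r$ this gives
\[
c\operatorname{Per}(R_i\cap B_r(p))\le C\mu'(r)+\Lambda\mu(r).
\]
By the isoperimetric inequality, $\mu'\ge c'\mu^{(n-1)/n}$, which implies \eqref{e:infil}. Since $R_1$ and $R_2$ have finite volume, they are bounded. Near a point of $\Sigma_{ij}$ the third fluid is absent by \eqref{e:infil}, and De Giorgi's theorem gives smoothness.

For existence, note that $E$ is a positive combination of the perimeters of $R_0,R_1,R_2$, so it is lower semicontinuous. A minimizing sequence has bounded perimeters and hence bounded volumes. By concentration compactness \cite{NPST}, a subsequence splits into countably many mutually diverging limit pairs. No volume is lost, and their total energy is at most the infimum.

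Each limit pair is a minimizer for its own volumes. Otherwise we could improve it, truncate finitely many of the pairs, place them far apart and restore the volumes with small balls, thereby beating the infimum. Each limit pair is therefore bounded, and disjoint copies of them form a minimizer.
\end{proof}

\begin{lemma}\label{t:double}
Suppose that a hyperplane $H$ bisects both regions of a minimizer. Then each half, together with its mirror image, is a minimizer, and the interfaces meet $H$ in zero area.

A minimizer symmetric in the $n-1$ hyperplanes $\{y_j=0\}$ is invariant under $O(n-1)$.
\end{lemma}

\begin{proof}
The energy is the mean of the energies of the two doubles, plus the energy lying in $H$. This proves the first statement.

The second is White's argument \cite{Hut}, and there is nothing to prove if $n=2$. The minimizer is invariant under $y\mapsto-y$, so every hyperplane containing $L$ bisects it. Let $p\notin L$ be a point of an interface, and let $\tau$ be a unit vector tangent to the orbit of $p$. Double across the hyperplane through $L$ normal to $\tau$. A minimizer has no crease, so $\nu\cdot\tau\in\{0,\pm1\}$.

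For $n\ge4$, continuity in $\tau$ excludes $\pm1$. For $n=3$, the value $\pm1$ would persist near $p$ and put a piece of interface inside a bisecting plane. Thus the interfaces are tangent to the orbits, and the regions are invariant.
\end{proof}

\begin{lemma}\label{t:graph}
An $O(n-1)$-invariant minimizer is generated by a finite graph of smooth curves. The curves end orthogonally on $L$, or in threes at vertices where all three fluids meet at the angles $\theta_i$. The part of $R_0$ in the half-plane is connected.
\end{lemma}

\begin{proof}
By the monotonicity formula, blow-ups at any point subconverge to energy-minimizing cones. By \eqref{e:infil}, a fluid present arbitrarily near the point is present in the cone. Off $L$, the cone is a cylinder over a minimizing planar cone.

In a minimizing planar cone, a sector lying between two sectors of the same fluid has angle at least $\pi$, since otherwise we could cut off its tip. A sector of fluid $i$ lying between the other two fluids has angle at least $\theta_i$. Otherwise, moving its tip inward and inserting a short $jl$-interface would lower the energy to first order. Since $\theta_0+\theta_1+\theta_2=2\pi$, the cone is a line or a triod with angles $\theta_i$.

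In the first case the interface is smooth. In the second, \eqref{e:infil} and De Giorgi's theorem apply on every small annulus, so a punctured neighborhood contains exactly three arcs. They solve \eqref{e:cmc} and extend smoothly to the vertex.

At a point of $L$ with $n\ge3$, the tangent cone consists of cones over spheres of latitude. Only the equatorial one is minimal, so the interface is smooth there. For $n=2$, a triod of three different fluids has no mirror symmetry, and the conclusion is the same. Compactness gives finiteness.

Finally, by \eqref{e:fill}, filling a bounded component of $R_0$ with one of the two other fluids would lower the energy without lowering either volume.
\end{proof}

Let $\Gamma$ be a connected component of this graph. Its \emph{faces} are the components of its complement in the open half-plane. Each curve of $\partial R_0$, closed up along $L$ if necessary, encloses a region disjoint from $R_0$, because $R_0$ is connected. Different curves of $\partial R_0$ therefore lie in different components of the graph, and $\Gamma$ has the following form.
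\begin{quote}
$(*)$ The graph $\Gamma$ consists of one embedded \emph{outer curve}, which is closed or has both ends on $L$, and of disjoint \emph{chords} inside it. Each chord joins the outer curve to itself or to $L$.
\end{quote}
If $\Gamma$ has no vertices, it is its own outer curve. A bounded face whose closure misses $L$ is called a \emph{band}.

By Lemma~\ref{t:force}, there are numbers $\varphi_A$, one for each face, such that an edge with $A$ on its left and $B$ on its right has force
\[
F=\varphi_A-\varphi_B .
\]
Edges ending on $L$ have no force. We can therefore normalize $\varphi_A=0$ on every face that is not a band, including the unbounded face.

\section{Instability by redrawing}

Let $\Sigma$ be the hypersurface generated by $\Gamma$. A Lipschitz normal variation $f=(f_{ij})$, with $f_{ji}=-f_{ij}$, is \emph{admissible} if
\[
w_{01}f_{01}+w_{12}f_{12}+w_{20}f_{20}=0
\]
along the junctions. The second variation of energy minus pressure times volume has the form (compare \cite[\S3]{HMRR})
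\[
Q(f,g)=\sum w\int\bigl(\nabla f\cdot\nabla g-Vfg\bigr)-\sum w\int_{\text{junctions}}qfg ,
\]
where $V$ and $q$ are smooth functions whose values we will not need. We use two facts.
\begin{itemize}
\item A minimizer is \emph{stable}: $Q(f,f)\ge0$ for every admissible $f$ that preserves volumes to first order.
\item If $f$ is the normal component of a Killing field, then $Q(f,g)=0$ for every admissible $g$, because the functional is invariant under isometries.
\end{itemize}

Put $\omega=y_1/h$, and let $e$ be the unit vector of the $y_1$-axis. For $Z\in\R^{1,1}$, the field $y_1Z-\langle Z,x\rangle e$ is Killing. Its normal component is
\begin{equation}\label{e:fZ}
f_Z=\omega\,\langle Z,h\nu_x-\nu_hx\rangle=\omega\det(Z,x').
\end{equation}
To check the second equality, take $Z=x'$ and $Z=\nu_x$ and use \eqref{e:dets}.

Now let $Z:\Gamma\to\R^2$ be any Lipschitz map, and define $f_Z$ by \eqref{e:fZ}. This variation is admissible, because $Z$ has a single value at each vertex. It preserves volumes, because it is odd in $y_1$. For a band $A$, let
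\[
\A_A(Z)=\tfrac12\oint_{\partial A}\det(Z,dZ)
\]
be the signed area enclosed by $Z(\partial A)$, with $\partial A$ oriented counterclockwise.

\begin{theorem}\label{t:area}
With $c_n=\int_{\mathbf{S}^{n-2}}\omega^2$,
\[
c_n^{-1}Q(f_Z,f_Z)=\sum_{\rm edges}\int w\,h^{n-2}\det(Z',x')^2\,ds+2(n-1)\sum_{{\rm bands}\ A}\varphi_A\,\A_A(Z).
\]
\end{theorem}

\begin{proof}
Summing over $a\in\{0,1\}$, write $f_Z=Z^af_a$, where $f_0=\omega x_1'$ and $f_1=-\omega x_0'$ come from Killing fields. The variations $Z^aZ^bf_b$ are admissible, so $Q(f_a,Z^aZ^bf_b)=0$. Subtract this from $Q(f_Z,f_Z)$. All terms containing $V$ or $q$ cancel, leaving
\[
Q(f_Z,f_Z)=\sum w\int\Bigl(|f_a\nabla Z^a|^2+Z^b\,\nabla Z^a\cdot(f_a\nabla f_b-f_b\nabla f_a)\Bigr).
\]
Since $Z$ depends only on $s$, the integrand equals
\[
\omega^2\bigl(\det(Z',x')^2-\det(Z,Z')\det(x',x'')\bigr).
\]
Integrate over the orbits. By \eqref{e:turn}, the second term contributes $c_n(n-1)F\int\det(Z,Z')\,ds$ on each edge. Substitute $F=\varphi_A-\varphi_B$ and collect terms by faces.
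\end{proof}

A \emph{redrawing} is a map $Z:\Gamma\to\R^2$ that is constant except for finitely many jumps along edges, each parallel to $x'$ at the point where it occurs. A jump may occur at an end of an edge away from $L$. Filling in the jumps by segments makes each $Z(\partial A)$ a closed polygon.

\begin{lemma}\label{t:redraw}
If $\Sigma$ is stable, then every redrawing satisfies $\sum_A\varphi_A\A_A(Z)\ge0$.
\end{lemma}

\begin{proof}
Spread each jump linearly over an arc of length $\delta$. This leaves the areas unchanged. On such an arc, $Z'$ has size $O(1/\delta)$ and makes an angle $O(\delta)$ with the line of $x'$. The first term in Theorem~\ref{t:area} is therefore $O(\delta)$. Let $\delta\to0$.
\end{proof}

\section{Stack classification}

A chord with both ends on the outer curve cuts the enclosed region in two. A side that does not meet $L$ is called a \emph{stack}, and the chord is its \emph{base}. Let $C$ be the band of the stack adjacent to the base, and let $P$ be the face across the base. Every other chord of $\partial C$ is the base of a smaller stack, called a \emph{child} of $C$. The remaining edges of $\partial C$ are its \emph{outer edges}.

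Traverse $\partial P$ counterclockwise. It arrives along the outer curve at a vertex $a$, follows the base to a vertex $b$, and leaves along the outer curve. Let $\Delta$ be its total turning from just before $a$ to just after $b$, with left turns counted as positive. We call $\Delta$ the \emph{turning of the stack}.

Measure directions from the direction of arrival at $a$. All angles at vertices are less than $\pi$, also in the $x$-plane. Hence there are $\gamma_a,\gamma_b,\epsilon_a,\epsilon_b\in(0,\pi)$ such that, going from $a$ to $b$,
\begin{itemize}
\item the direction of the base runs from $\gamma_a$ to $\Delta-\gamma_b$;
\item the direction $\alpha$ of the rest of $\partial C$ runs from $-\epsilon_a$ to $\Delta+\epsilon_b$.
\end{itemize}
The last value holds exactly, and not only modulo $2\pi$, because $\partial C$ has total turning $2\pi$. We consider $\alpha$ only on the outer edges of $C$. Across each child, it jumps by the turning of that child. We write $\tau_\beta$ for the unit vector of direction $\beta$.

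\begin{proposition}\label{t:stack}
If $\Sigma$ is stable, then every stack has the following properties.
\begin{enumerate}
\item $\Delta<\pi$.
\item If $\varphi_P\ge0$, then $\Delta<0$.
\item If $\varphi_C\ge0$, then $\varphi_P>\varphi_C$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the number of bands in the stack.

\smallskip\noindent$\bullet$ Case $\varphi_C\ge0$. The outer edges of $C$ are straight or turn right, by Lemma~\ref{t:force}. The children have negative turning, by (2). Hence $\Delta+\epsilon_b\le-\epsilon_a$, so $\Delta<0$, which gives (1) and (2). The direction of the base runs from $\gamma_a>0$ to $\Delta-\gamma_b<0$, so the base turns right. Its force $\varphi_P-\varphi_C$ is therefore positive, which gives (3).

\smallskip\noindent$\bullet$ Case $\varphi_C<0$. Now (3) is vacuous. The function $\alpha$ strictly increases along each outer edge, and by (1) it jumps by less than $\pi$ across each child. Consequently, for every $\beta\in(-\epsilon_a,\Delta+\epsilon_b)$, it takes two values $\alpha_1,\alpha_2$, in this order, with
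\begin{equation}\label{e:bracket}
\alpha_1<\beta<\alpha_2<\alpha_1+\pi .
\end{equation}
Indeed, consider the first outer edge on which $\alpha$ exceeds $\beta$. If that edge starts below $\beta$, take two nearby points on it. Otherwise, take a point near its start and a point near the end of the previous outer edge.

In the two redrawings below, $Z$ is constant on each child of $C$, so the bands in the children contribute no area.

Suppose that $\Delta\ge\pi$. Put $\alpha_0=-\epsilon_a$ and apply \eqref{e:bracket} with $\beta=\alpha_0+\pi$. Then $\alpha_0<\alpha_1<\alpha_2$, both gaps are less than $\pi$, and their sum exceeds $\pi$. Thus $\tau_{\alpha_0},\tau_{\alpha_1},\tau_{\alpha_2}$ are the directions of the sides of a counterclockwise triangle. Let $Z$ start at $0$, jump along these sides at the corresponding points of the outer edges of $C$, and vanish outside the stack. Then
\[
\sum_A\varphi_A\A_A(Z)=\varphi_C\A_C(Z)<0,
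\]
contrary to Lemma~\ref{t:redraw}. This proves (1).

Suppose next that $\varphi_P\ge0$ and $0\le\Delta<\pi$. Since $\varphi_P>\varphi_C$, the base turns strictly right and takes every direction in the nonempty interval $(\Delta-\gamma_b,\gamma_a)$. The left end of this interval is less than $\Delta$ and its right end is positive, so it contains some $\beta\in[0,\Delta]$. Write
\[
\tau_\beta=\lambda\tau_0+\mu\tau_\Delta,\qquad \lambda,\mu\ge0 .
\]
Define a redrawing, equal to $0$ away from the stack, as follows.
\begin{itemize}
\item At the end of the edge arriving at $a$, jump from $0$ to $-\lambda\tau_0$.
\item On the base, jump by $\tau_\beta$ at the point of direction $\beta$, reaching $\mu\tau_\Delta$.
\item On the outer edges of $C$, reach the same value by two jumps, which are positive multiples of $\tau_{\alpha_1}$ and $\tau_{\alpha_2}$ from \eqref{e:bracket}.
\item At the start of the edge leaving $b$, jump from $\mu\tau_\Delta$ back to $0$.
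\end{itemize}
Then $Z(\partial C)$ is a counterclockwise triangle, so $\varphi_C\A_C(Z)<0$. Either $\varphi_P=0$, or $P$ is a band with
\[
\A_P(Z)=-\tfrac12\lambda\mu\sin\Delta\le0 .
\]
All other areas vanish. This again contradicts Lemma~\ref{t:redraw}, and proves (2).
\end{proof}

\section{Root stability}

The arguments of the last two sections use neither the number of fluids nor the values of the tensions. We state their conclusion in that generality.

\begin{theorem}\label{t:stable}
Let $\Sigma\subset\Hn$ be a stable cluster of revolution, with any number of fluids and any positive tensions. Suppose that it is generated by a finite connected graph of the form $(*)$, whose smooth edges end orthogonally on $L$ or meet in threes at angles less than $\pi$. Then there are no bands. The bounded faces lie in a row along $L$, and every interface is totally umbilic.
\end{theorem}

\begin{proof}
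Suppose that some band has nonnegative potential, and let $C$ be a band of largest potential.

If the outer curve ends on $L$, one chord of $\partial C$ separates $C$ from $L$ and is the base of a stack. By Proposition~\ref{t:stack}(3), the face across this chord has potential greater than $\varphi_C\geq0$. That face is therefore a band, contradicting the choice of $C$.

If the outer curve is closed, every chord of $\partial C$ is the base of a stack lying on its far side. These stacks have negative turning by Proposition~\ref{t:stack}(2), and the outer edges of $C$ do not turn left. The total turning of $\partial C$ is then at most $0$, whereas it must be $2\pi$.

Thus every band has negative potential. Now take $Z=x$ in Theorem~\ref{t:area}. By \eqref{e:dets}, $f_Z=\omega\nu_h$ is the normal component of the conformal field $\nabla y_1$. The first term of the formula vanishes, and each $\A_A(x)$ is the area of $A$, which is positive. If there were any band, we would have $Q(f_Z,f_Z)<0$.

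So there are no bands. Every force vanishes, the outer curve ends on $L$, and every chord joins it to $L$.
\end{proof}

\begin{remark}\label{r:euclid}
In $\R^n$, with coordinate $t$ along the axis and distance $h$ from it, put $x=(t,(t^2+h^2)/2)$. Then \eqref{e:turn} still holds, and $\omega\det(Z,x')$ is again the normal component of a Killing field for constant $Z$. Theorem~\ref{t:stable} therefore holds in $\R^n$, with the same proof.
\end{remark}

The next lemma shortens the row, by a dimension count of the kind used in \cite{HMRR} and \cite{MN}.

\begin{lemma}\label{t:row}
Each connected component of the boundary of an $O(n-1)$-invariant minimizer is a sphere centered on $L$ or a standard double bubble with axis $L$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:stable}, it suffices to exclude a row of three or more faces. In that case $\Gamma$ is a tree with straight edges. Choose an outer edge of a face in the middle of the row, and a nonzero vector $c$ parallel to it. Let $Z^*$ equal $0$ on one side of this edge and $c$ on the other, and interpolate along the edge by multiples of $c$.

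The variation $f_{Z^*}$ vanishes near one vertex but not near another. A variation $f_Z$ with $Z$ a nonzero constant does not vanish near any vertex. Together they span a three-dimensional space, on which $Q(f,f)=0$ by Theorem~\ref{t:area}.

For $f$ in this space, let $f^+$ equal $f$ where $y_1>0$ and $0$ elsewhere. It is admissible, and $Q(f^+,f^+)=0$ by symmetry. There are only two volume constraints, so some nonzero $f^+$ preserves both volumes. By stability it minimizes $Q$ under these constraints. On each interface it therefore solves the Jacobi equation with a constant right-hand side.

By unique continuation, $f$ vanishes on every connected piece of interface that meets both half-spaces. For $n\ge3$ this means $f=0$, a contradiction. For $n=2$ it shows that $f$ vanishes on the edges that end on $L$. On each remaining edge, $f$ is either identically zero or nowhere zero, so admissibility at successive vertices again gives $f=0$.
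\end{proof}

\section{Proof of the theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We first show that an $O(n-1)$-invariant minimizer is standard. By Lemma~\ref{t:row}, it suffices to show that its boundary is connected.

If it is not, choose a component that encloses no other. Every component meets $L$, so we can translate this one along $L$ until it first touches another. The volumes do not change. If the two components then overlap in positive area, the energy drops by the strict triangle inequality, which is impossible. Otherwise we have an invariant minimizer in which one component contains two closed hypersurfaces that overlap in zero area. Neither a sphere nor a standard double bubble has this property, so Lemma~\ref{t:row} is contradicted.

Next we show that every minimizer symmetric in $j$ mutually orthogonal hyperplanes is standard, by downward induction on $j$. For $j=n-1$, this follows from Lemma~\ref{t:double} and the first step. For $j<n-1$, the hyperplanes intersect in a subspace of dimension at least two. The ham sandwich theorem, applied in the Klein model, gives a hyperplane $H$ that is orthogonal to all of them and bisects both regions.

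By Lemma~\ref{t:double} and induction, both doubles across $H$ are standard, and they have the same trace on $H$. By Lemma~\ref{t:standard} they are congruent. Reflection in $H$ preserves their outer spheres, so the centers of these spheres lie in $H$. The radii and the common trace determine the centers. Hence the two doubles coincide, and the original minimizer is standard. The case $j=0$ shows that every minimizer is standard.

Finally we remove the relaxation. A minimizer exists by Lemma~\ref{t:exist}, and its pressures are positive by Lemma~\ref{t:standard}. If $|R_i|>v_i$, we could lower the energy by slightly shrinking $R_i$. So $|R_i|=v_i$ for $i=1,2$. The problems with constraints $|R_i|\ge v_i$ and $|R_i|=v_i$ therefore have the same minimizers. A standard double bubble with the given volumes exists and minimizes, and it is unique by Lemma~\ref{t:standard}.
\end{proof}

\section{Three or more bubbles}\label{s:more}

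With $k\ge3$ volume constraints, the symmetry argument no longer reduces the problem to curves, and redrawing does not apply. We can prove the following for equal tensions.

Use the ball model of $\Hn$. Let $d\xi$ be the uniform probability measure on the ideal boundary, and put
\[
K(p,\xi)=\frac{1-|p|^2}{|p-\xi|^2}.
\]
Let $I(V)$ be the area of the standard Euclidean $k$-bubble with volumes $V=(V_1,\dots,V_k)$. A cluster in $\Hn$ is called standard if it is a M\"obius image of a standard Euclidean one.

\begin{proposition}
Let $k\le n+1$, and let $R_1,\dots,R_k\subset\Hn$ be a bounded cluster with positive volumes and total interface $\Sigma$. Put $V_i(\xi)=\int_{R_i}K(p,\xi)^n\,dp$, where $dp$ is hyperbolic volume. Then
\[
|\Sigma|\ge\int I\bigl(V(\xi)\bigr)\,d\xi ,
\]
with equality if and only if the cluster is standard.
\end{proposition}

\begin{proof}
Multiplying the hyperbolic metric by $K(\cdot,\xi)^2$ gives the flat metric of the half-space model with $\xi$ at infinity. In this metric the volumes are $V_i(\xi)$ and the area is $\int_\Sigma K^{n-1}$.

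For $k\le n+1$, standard clusters are the unique area minimizers in $\R^n$ with given volumes \cite[Theorem~1.1]{W3}, \cite[Theorem~1.1]{LWXZ}. Hence $\int_\Sigma K^{n-1}\ge I(V(\xi))$, with equality exactly when the cluster is standard. Now $K^{n-1}$ is the Poisson kernel of $\Hn$, so $\int K^{n-1}\,d\xi=1$. Averaging over $\xi$ completes the proof.
\end{proof}

The hyperbolic multi-bubble conjecture would follow if standard clusters minimized the right-hand side among clusters with given hyperbolic volumes. We have not proved this.

\end{document}
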